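# A COMPARISON PRINCIPLE FOR FRACTIONAL ODES WITHOUT LIPSCHITZ CONDITIONS AND ITS APPLICATION TO UNIQUENESS AND BLOWUP

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that the comparison principle for the scalar Caputo equation $D_c^\gamma v=f(t,v)$, $0<\gamma<1$, needs neither monotonicity nor a Lipschitz condition. For every continuous $f$, a distributional subsolution that starts strictly below a supersolution stays strictly below it. Solutions may branch, but they never cross or merge, so the value of a solution at one time determines its whole past. With equal initial values, comparison fails on an at most countable set, and every countable set occurs. The subsolution is assumed bounded above and the supersolution bounded below, and we find the exact growth condition under which this assumption can be dropped. For autonomous equations with arbitrary continuous $f$, we estimate the time needed to pass between two levels, up to constants depending only on $\gamma$. This gives necessary and sufficient conditions for comparison, uniqueness and blowup.

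**1. Introduction.** Energy estimates for evolution equations with memory usually end in a scalar differential inequality, and a comparison principle turns that inequality into a bound. Let $\theta$ be the Heaviside function. The kernels $g_\alpha(t)=\theta(t)t^{\alpha-1}/\Gamma(\alpha)$, $\alpha>0$, generate a convolution group $\{g_\alpha:\alpha\in\mathbb R\}$. Using this group, Li and Liu [10] defined the Caputo derivative of order $\gamma\in(0,1)$ of a locally integrable function $v$, with initial value $a$, by

$$D_c^\gamma v=J_{-\gamma}(v-a),\qquad J_\alpha\varphi=g_\alpha*(\theta\varphi).\tag{1}$$

We study the equation

$$D_c^\gamma v=f(t,v).\tag{2}$$

The comparison principle [10, Theorem 4.10] says that a continuous distributional subsolution lies below any continuous solution with a larger or equal initial value. It assumes that $f$ is continuous, locally Lipschitz in $v$, and nondecreasing in $v$.

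Feng, Li, Liu and Xu [7, sect. 2] removed the monotonicity and kept the Lipschitz condition, building on [13]. Nonincreasing $f$ is treated in [16, 7]. Without such conditions, comparison is available when a differential inequality is strict (see [8, Theorem B.3]), or when one compares with the maximal solution [17]. The theorems that solution curves do not intersect ([4, Theorem 6.12], [3], [5], [7, sect. 4]) assume a Lipschitz condition. For autonomous equations, monotonicity of solutions was proved in [6] when $f'$ is locally Lipschitz, and by Shi and Zhou [14] for $f(v)=-h(|v|)$ with $h$ continuous and increasing. The Osgood type criteria for uniqueness [9, 2, 12] and blowup [1, 6] assume that $f$ is nondecreasing.

The statement one would like is that ordered initial values give ordered sub- and supersolutions for every continuous $f$. For $\gamma=1$ this is false even for strictly ordered initial values, since a solution of $v'=|v|^{1/2}$ can cross the zero solution. For equal initial values it is false for every $\gamma$, since it would imply uniqueness. In this paper we determine how much of it is true for $\gamma<1$.

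Our main result is Theorem 3.1. It shows that the statement holds for strictly ordered initial values, with an explicit lower bound for the gap. For smooth functions, the qualitative conclusion is what the extremum principle for Caputo derivatives [11] suggests; here the functions need not be continuous. The theorem also covers equal initial values: once $\int_0^{t}(v_2-v_1)\,ds$ is positive, the supersolution $v_2$ stays strictly above the subsolution $v_1$. This excludes solutions that oscillate around each other after branching, where there is no first touching time to work with. The idea is to restart the equation at a suitable maximum point of the primitive of $v_2-v_1$. By convexity of the memory kernel, the past then acts as a positive initial value. Backward uniqueness for all continuous $f$ follows (Corollary 3.2).

We also settle the two restrictions left in Theorem 3.1. Comparison with equal initial values fails exactly where uniqueness fails, and the possible sets of such values are exactly the countable sets (Theorem 3.4). The one-sided bounds on $v_1$ and $v_2$ can be dropped for all $f$ with a given nondecreasing growth bound $h$ if and only if $\int^\infty h(r)r^{-1-1/(1-\gamma)}dr<\infty$ (Theorem 3.5).

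The paper is arranged as follows. Section 2 contains the definitions and two linear lemmas. Section 3 proves the results just described. In Section 4, we apply them to autonomous equations with arbitrary continuous $f$. We classify the solutions, estimate their travel times (Theorem 4.2), and remove the monotonicity assumption from the uniqueness and blowup criteria (Corollary 4.3).

**2. Weak subsolutions and two linear lemmas.** In this section, we fix the notion of solution and prepare the tools for Section 3. Throughout, $\gamma\in(0,1)$ and $T\in(0,\infty)$. Results on half-open or infinite intervals follow by restriction. Functions on $(0,T)$, including constants, are extended by zero to $t<0$. Inequalities involving $J_{-\gamma}$ are understood in $\mathscr D'(-\infty,T)$ unless another interval is named. For $t>0$, put

$$k(t)=g_{1-\gamma}(t)=\frac{t^{-\gamma}}{\Gamma(1-\gamma)},\qquad \nu(t)=-k'(t).$$

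Both functions are positive and decreasing. We use three facts from [10]:

- $J_\alpha J_\beta=J_{\alpha+\beta}$.
- $J_{-\gamma}\varphi=D(k*\varphi)$, where $D$ is the distributional derivative. In particular, $J_{-\gamma}1=k$.
- $J_\gamma$ preserves inequalities [10, Lemma 4.9].

DEFINITION 2.1. *Let $f:[0,T]\times\mathbb R\to\mathbb R$ be Borel. A function $v\in L^1(0,T)$ is a subsolution of (2) with initial value $a$ if $f(\cdot,v)\in L^1(0,T)$ and*

$$J_{-\gamma}(v-a)\le f(\cdot,v).$$

*Supersolutions satisfy the reverse inequality, and weak solutions satisfy both. A solution is a weak solution that is continuous on $[0,T]$. A subsolution is admissible if it is essentially bounded above, and a supersolution is admissible if it is essentially bounded below.*

For continuous $f$, the solutions are the continuous functions satisfying $v=a+J_\gamma f(\cdot,v)$. If $f$ is also bounded, Schauder's theorem gives a solution on $[0,T]$ for every $a$ (see [4, Chap. 6]). In that case all solutions satisfy

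$$|v(t)-v(s)|\le \frac{2\|f\|_\infty}{\Gamma(1+\gamma)}|t-s|^\gamma .\tag{3}$$

Hence any sequence of solutions with convergent initial values has a subsequence converging uniformly to a solution.

The first lemma is a Kato type inequality, a variant of [7, Lemma 2.1]. We include a proof because we assume nothing about limits at $t=0$.

LEMMA 2.2. *Let $u,G\in L^1(0,T)$ and $J_{-\gamma}u\le G$. Then*

$$J_{-\gamma}u_+\le \mathbf 1_{\{u>0\}}G,\qquad u_+\le J_\gamma(\mathbf 1_{\{u>0\}}G)\ \text{ a.e.}\tag{4}$$

*If also $G\le Lu$ a.e. on $\{u>0\}$ for a constant $L\ge0$, then $u\le0$ a.e.*

*Proof.* Let $u^\epsilon$ and $G^\epsilon$ be the convolutions of $u$ and $G$ with a nonnegative mollifier supported in $(0,\epsilon)$. Then $J_{-\gamma}u^\epsilon\le G^\epsilon$ pointwise on $(-\infty,T)$. For smooth $\varphi$ vanishing on $(-\infty,0]$, integration by parts gives

$$J_{-\gamma}\varphi(t)=\int_0^\infty\nu(s)\big(\varphi(t)-\varphi(t-s)\big)\,ds.$$

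Let $E$ be smooth and convex, with $E=0$ on $(-\infty,0]$ and $0\le E'\le1$. Since $E(x)-E(y)\le E'(x)(x-y)$,

$$J_{-\gamma}E(u^\epsilon)\le E'(u^\epsilon)J_{-\gamma}u^\epsilon\le E'(u^\epsilon)G^\epsilon .$$

Let $\epsilon\to0$, and then let $E'\to\mathbf 1_{(0,\infty)}$ pointwise. Both $E(u^\epsilon)$ and the right-hand side converge in $L^1$, which gives the first inequality in (4). Applying $J_\gamma$ gives the second.

Under the last assumption, $u_+\le LJ_\gamma u_+$. By iteration, $u_+\le L^nJ_{n\gamma}u_+$. The $L^1$ norm of the right-hand side is at most $L^nT^{n\gamma}\|u_+\|_{L^1}/\Gamma(n\gamma+1)$, which tends to zero. □

The second lemma replaces a past with positive integral by a positive initial value.

LEMMA 2.3. *Let $w,\Phi\in L^1(0,T)$, with $w$ essentially bounded below and $J_{-\gamma}w\ge\Phi$. Suppose $\int_0^{t_0}w\,ds>0$ for some $t_0\in(0,T)$. Then there exist $t_1\in(0,t_0]$ and $c>0$ such that the functions $\tilde w=w(t_1+\cdot)$ and $\tilde\Phi=\Phi(t_1+\cdot)$ on $(0,T-t_1)$ satisfy*

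$$J_{-\gamma}(\tilde w-c)\ge\tilde\Phi\quad\text{in }\mathscr D'(-\infty,T-t_1).\tag{5}$$

*Proof.* Pick $\epsilon>0$ with $\int_0^{t_0}(w-\epsilon)\,ds>0$. Let $t_1$ maximize $t\mapsto\int_0^t(w-\epsilon)\,ds$ on $[0,t_0]$. Then $t_1>0$ and

$$V(s):=\int_s^{t_1}(w-\epsilon)\,dr\ge0,\qquad 0\le s\le t_1.$$

On $(t_1,T)$, we have $J_{-\gamma}(\mathbf 1_{(0,t_1)}w)=-H$, where $H(t)=\int_0^{t_1}\nu(t-s)w(s)\,ds$. Since $\nu>0$ and $\nu'<0$,

$$\int_0^{t_1}\nu(t-s)(w(s)-\epsilon)\,ds=\nu(t)V(0)-\int_0^{t_1}\nu'(t-s)V(s)\,ds\ge0 .$$

Therefore, for $t_1<t<T$,

$$H(t)\ge\epsilon\big(k(t-t_1)-k(t)\big)\ge c\,k(t-t_1),\qquad c:=\epsilon\big(1-(1-t_1/T)^\gamma\big)>0.$$

It follows that $J_{-\gamma}(\mathbf 1_{(t_1,T)}w)\ge\Phi+c\,k(\cdot-t_1)$ on $(t_1,T)$. In other words,

$$F(t):=(k*\tilde w)(t)-\int_0^t(\tilde\Phi+ck)\,ds$$

agrees a.e. on $(0,T-t_1)$ with a nondecreasing function. Because $\tilde w$ is bounded below, the limit of this function at $0^+$ is nonnegative. So $F$, extended by zero, is nondecreasing on $(-\infty,T-t_1)$. The inequality $DF\ge0$ is (5). □

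**3. The comparison principle.** In this section, we prove the main theorem and then examine each of its hypotheses. For $R,r>0$, define

$$B_R=\sup\{|f(t,x)-f(t,y)|:\ t\in[0,T],\ x,y\in[-R,R]\},$$

$$\omega_R(r)=\sup\{f(t,x)-f(t,y):\ t\in[0,T],\ x,y\in[-R,R],\ 0\le y-x\le r\}.$$

Our assumption is that $f$ is Borel and

$$B_R<\infty,\qquad \lim_{r\to0^+}\omega_R(r)=0\qquad\text{for every }R>0.\tag{6}$$

Every continuous $f$ satisfies (6). So does every locally bounded $f$ that is nondecreasing in $v$, and so do sums of such functions.

**3.1. Strict comparison and backward uniqueness.** The following is our main result.

THEOREM 3.1. *Assume (6). Let $v_1$ be an admissible subsolution and $v_2$ an admissible supersolution, with initial values $a_1\le a_2$. Choose $R>0$ with $v_1\le R-1$ and $v_2\ge1-R$ a.e.*

*(i). If $a_1<a_2$, then $v_2-v_1\ge\delta$ a.e. on $(0,T)$ for every $\delta\in(0,1]$ such that*

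$$\delta+\Gamma(1-\gamma)T^\gamma\omega_R(\delta)\le a_2-a_1.\tag{7}$$

*All sufficiently small $\delta>0$ satisfy (7).*

*(ii). If $\int_0^{t_0}(v_2-v_1)\,dt>0$ for some $t_0\in(0,T)$, then there exists $\delta>0$ such that $v_2-v_1\ge\delta$ a.e. on $(t_0,T)$.*

*Proof.* Put $w=v_2-v_1$, $\Phi=f(\cdot,v_2)-f(\cdot,v_1)$ and $c=a_2-a_1$. Then

$$J_{-\gamma}(w-c)\ge\Phi.\tag{8}$$

Let $\delta\in(0,1]$. Where $w<\delta$, both $v_1$ and $v_2$ lie in $[-R,R]$. Thus $-\Phi\le\omega_R(\delta)$ where $0\le w<\delta$, and $-\Phi\le B_R$ where $w<0$. With $L=B_R/\delta$, both cases give

$$-\Phi\le\omega_R(\delta)+L(\delta-w)\quad\text{a.e. on }\{w<\delta\}.\tag{9}$$

(i). Let $u=\delta-w$. By (8),

$$J_{-\gamma}u\le G:=-(c-\delta)k-\Phi .$$

By (7), $(c-\delta)k(t)\ge(c-\delta)k(T)\ge\omega_R(\delta)$ on $(0,T)$. So (9) gives $G\le Lu$ on $\{u>0\}$, and Lemma 2.2 yields $u\le0$.

(ii). Since $c\ge0$, (8) implies $J_{-\gamma}w\ge\Phi$. Also, $w$ is bounded below. Lemma 2.3 gives $t_1\le t_0$ such that the translates $\tilde w,\tilde\Phi$ satisfy (8) with a positive constant in place of $c$. They satisfy (9) as well. The proof of (i) used only (8) and (9), so $\tilde w\ge\delta$ for all small $\delta>0$. □

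COROLLARY 3.2. *Assume (6). If two solutions $u,v$ satisfy $u(t_0)=v(t_0)$ for some $t_0\in(0,T]$, then $u=v$ on $[0,t_0]$. If $f$ is bounded and continuous, then for each $x\in\mathbb R$ exactly one solution on $[0,t_0]$ satisfies $v(t_0)=x$.*

*Proof.* By Theorem 3.1(i) and continuity, $u$ and $v$ have the same initial value. If $\int_0^s(u-v)\,dt\ne0$ for some $s<t_0$, then Theorem 3.1(ii), applied in the appropriate order, gives $u(t_0)\ne v(t_0)$. Hence these integrals all vanish, and $u=v$ on $[0,t_0]$.

For existence, apply Schauder's theorem in $C[0,t_0]$ to the map

$$v\mapsto x+J_\gamma f(\cdot,v)-\big(J_\gamma f(\cdot,v)\big)(t_0),$$

whose range is precompact by the estimate behind (3). □

Thus two different solutions either never meet, or agree on some $[0,t_*]$ and are strictly ordered on $(t_*,T]$.

REMARK 1. *The constant in (7) is optimal. For $f=-\lambda v$, $v_1=0$ and $v_2=E_\gamma(-\lambda t^\gamma)$, where $E_\gamma$ is the Mittag–Leffler function, the theorem gives*

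$$E_\gamma(-x)\ge\frac1{1+\Gamma(1-\gamma)x},\qquad x\ge0.$$

*This is Simon's inequality [15, Theorem 4], and the ratio of its two sides tends to $1$ as $x\to\infty$.*

REMARK 2. *Theorem 3.1 can fail if $f$ is discontinuous at a single point. If $f(0)=0$ and $f(x)=1$ for $x\ne0$, then the solutions $0$ and $g_{1+\gamma}(t)-1$ cross. Continuity in $x$ for each $t$ is not enough either. On $[0,2]\times\mathbb R$, let*

$$f(t,x)=-g_{2-\gamma}(t)\min\{1,|x|/|1-t|\},$$

*with the minimum read as $1$ at $t=1$. This function is bounded, Lipschitz in $x$ for each $t$, and continuous except at $(1,0)$. The solutions $0$ and $1-t$ cross.*

**3.2. Equal initial values.** We now describe the initial values at which the conclusion $v_1\le v_2$ can fail.

DEFINITION 3.3. *A number $a$ is exceptional if, on some interval $(0,S)$ with $S\le T$, there are an admissible subsolution $v_1$ and an admissible supersolution $v_2$, both with initial value $a$, such that $v_1>v_2$ on a set of positive measure.*

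THEOREM 3.4. *(i). Under (6), the exceptional set is at most countable.*

*(ii). If $f$ is continuous, then $a$ is exceptional if and only if there are two different solutions with initial value $a$ on some interval $[0,S]$.*

*(iii). Every at most countable subset of $\mathbb R$ is the exceptional set of a bounded continuous $f$ that is nondecreasing in $v$.*

*Proof.* (i). For each exceptional $a$, choose $v_1^a,v_2^a$ as in the definition. There are an interval $I$ with rational endpoints, contained in their domain, and a rational number $\rho$ such that

$$\int_Iv_2^a\,dt<\rho<\int_Iv_1^a\,dt.$$

Suppose $a<b$ give the same pair $(I,\rho)$. By Theorem 3.1(i), $\rho<\int_Iv_1^a\le\int_Iv_2^b<\rho$, which is impossible. So $a\mapsto(I,\rho)$ is injective.

(ii). Nonuniqueness clearly makes $a$ exceptional. Conversely, assume uniqueness on every interval. Let $v_1,v_2$ be an admissible pair on $(0,S)$ with initial value $a$. Choose $R>|a|$ as in Theorem 3.1, and replace $f(t,x)$ by $f(t,\max\{-R,\min\{x,R\}\})$ to obtain a truncated equation.

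Let $u_\epsilon^\pm$ solve the truncated equation on $[0,S]$ with initial values $a\pm\epsilon$. Along a sequence $\epsilon\to0^+$, they converge uniformly to solutions $u^\pm$ of that equation. Let $S_1>0$ be the first time at which $\max\{|u^+|,|u^-|\}=R$, with $S_1=S$ if there is none. By uniqueness, $u^+=u^-=:u$ on $[0,S_1]$.

On each $[0,S']$ with $S'<S_1$, the functions $u^\pm_\epsilon$ solve the original equation for small $\epsilon$ in the sequence. Theorem 3.1(i) gives $v_1\le u_\epsilon^+$ and $u_\epsilon^-\le v_2$ there. Hence

$$v_1\le u\le v_2\quad\text{a.e. on }(0,S_1).$$

If $S_1<S$, then $|u(S_1)|=R$. By the choice of $R$, we have $v_1<v_2$ a.e. in a left neighborhood of $S_1$. Thus $\int_0^{S_1}(v_2-v_1)\,dt>0$, and Theorem 3.1(ii) gives $v_1\le v_2$ on $(S_1,S)$ too.

(iii). List the set without repetition as $s_1,s_2,\ldots$, and define the intervals

$$\beta(a)=\Big[\sum_{s_n<a}2^{-n},\ \sum_{s_n\le a}2^{-n}\Big]\subset[0,1].$$

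For $t>0$, the intervals $a+t\beta(a)$, $a\in\mathbb R$, partition $\mathbb R$ in increasing order. So each $x$ has a unique representation $x=a+tm$ with $m\in\beta(a)$. The function $m=m(t,x)$, which is the Yosida approximation of $\beta$, is nondecreasing in $x$. It is continuous for $t>0$ because the graph of $\beta$ is closed and the representation is unique. Put

$$f(t,x)=g_{2-\gamma}(t)\,m(t,x),\qquad f(0,x)=0.$$

Then $f$ is bounded and continuous. Since $J_{-\gamma}t=g_{2-\gamma}$, the function $a+tm$ is a solution for every $m\in\beta(a)$. Hence each $s_n$ is exceptional.

For any other $a$, the interval $\beta(a)$ is a single point $m$, and $\beta(a')$ converges to it as $a'\to a$. Apply Theorem 3.1(i) to the solutions just found with $a'\downarrow a$ and $a'\uparrow a$. This gives $v_1\le a+tm\le v_2$ for every admissible pair with initial value $a$. □

For continuous, locally Lipschitz $f$, solutions are unique [10, Theorem 4.4], so the exceptional set is empty. Theorems 3.1 and 3.4 therefore contain [10, Theorem 4.10] and its nonmonotone version in [7].

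**3.3. Unbounded subsolutions.** Definition (1) allows unbounded functions, so we ask when admissibility is automatic.

THEOREM 3.5. *Let $p=1/(1-\gamma)$, and let $h:[0,\infty)\to[0,\infty)$ be nondecreasing. Consider the condition*

$$\int_1^\infty\frac{h(r)}{r^{1+p}}\,dr<\infty.\tag{10}$$

*(i). Suppose (10) holds, $f$ is Borel, and $\operatorname{sgn}(x)f(t,x)\le h(|x|)$ for $|x|\ge1$. Then all subsolutions and supersolutions are admissible.*

*(ii). Suppose (10) fails. Then there is a continuous $f$, nondecreasing and locally Lipschitz in $x$, with $0\le f(t,x)\le h(|x|)$, for which comparison fails. More precisely, the constant $1$ is a solution, and there is a weak solution with initial value $0$ that vanishes on $(0,T/2)$ and is not essentially bounded above.*

*Proof.* (i). By symmetry, it suffices to treat a subsolution $v$ with initial value $a$. We use De Giorgi's iteration. Let $G=f(\cdot,v)_+$ and $m(\lambda)=\int_{\{v>\lambda\}}G\,dt$. For $\lambda\ge\max\{a,1\}$, we have $J_{-\gamma}(v-\lambda)\le G$. By Lemma 2.2,

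$$(v-\lambda)_+\le J_\gamma(\mathbf 1_{\{v>\lambda\}}G).\tag{11}$$

Integrate (11) over $U=\{v>\lambda+s\}$, where $s>0$. Since $\int_Ug_\gamma(t-r)\,dt\le|U|^\gamma/\Gamma(1+\gamma)$ for every $r$, we obtain

$$|\{v>\lambda+s\}|\le C\big(m(\lambda)/s\big)^p.\tag{12}$$

Take $\Lambda\ge\max\{a,1\}$, and put $\lambda_n=(2-2^{-n})\Lambda$ and $m_n=m(\lambda_n)$. For $j\ge0$, we have $2^j\lambda_{n+1}-\lambda_n\ge2^{j-n-1}\Lambda$. Splitting $\{v>\lambda_{n+1}\}$ into dyadic level sets and using (12),

$$m_{n+1}\le\sum_{j\ge0}h(2^{j+2}\Lambda)\,|\{v>2^j\lambda_{n+1}\}|
\le C2^{np}m_n^p\sum_{j\ge0}\frac{h(2^{j+2}\Lambda)}{(2^j\Lambda)^p}\le A\,2^{np}m_n^p .$$

By (10) and the monotonicity of $h$, the constant $A$ is independent of $\Lambda$.

Let $\rho=2^{-p/(p-1)}$. Since $G\in L^1$, we can take $\Lambda$ so large that $Am_0^{p-1}\le\rho$. Induction then gives $m_n\le\rho^nm_0$. Thus $m(2\Lambda)=0$, and (11) gives $v\le2\Lambda$.

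(ii). Put $\tilde h(x)=\int_{x-1}^xh(r)\mathbf 1_{\{r>1\}}\,dr$. This function is nondecreasing and locally Lipschitz, vanishes for $x\le1$, and is at most $h(|x|)$. It also fails (10). Solve the ordinary differential equation

$$m'=\tilde h\big(g_\gamma(t)m\big),\qquad m(T)=1,$$

backward in time. Since $0$ is a solution, $m$ exists on $(0,T]$ and $0<m\le1$. If $\mu:=m(0+)$ were positive, then

$$1\ge\int_0^T\tilde h(\mu g_\gamma(t))\,dt=\infty,$$

by the substitution $r=\mu g_\gamma(t)$. Hence $m(0+)=0$.

The function $y=g_\gamma m$ satisfies

$$ty'=\frac{t^\gamma}{\Gamma(\gamma)}\tilde h(y)-(1-\gamma)y .$$

For each $R$ there is therefore $t_R>0$ such that $ty'\le-(1-\gamma)y/2$ whenever $t\le t_R$ and $y(t)\le R$. It follows that

$$y(t)\ge\min\big\{R,\ y(t_R)(t_R/t)^{(1-\gamma)/2}\big\},\qquad t\le t_R.$$

So $y(0+)=\infty$. Set $y(t)=\infty$ for $t\le0$, and define

$$f(t,x)=\tilde h\big(\min\{x,y(t-T/2)\}\big).$$

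This $f$ has the stated properties, and $f(t,0)=f(t,1)=0$. Since $g_\gamma$ is decreasing, $J_\gamma m'\ge g_\gamma m=y$ for $t>0$. Thus $v(t)=(J_\gamma m')(t-T/2)$ satisfies $f(t,v(t))=m'(t-T/2)$ for $t>T/2$ and vanishes before $T/2$. It is a weak solution with initial value $0$, and it tends to infinity as $t\downarrow T/2$. □

**4. Autonomous fractional ODEs.** In this section, $f=f(v)$ is an arbitrary continuous function on $\mathbb R$, and the time interval may vary. The substitution $v\mapsto-v$, $f\mapsto-f(-\cdot)$ exchanges upward and downward motion.

For a function $v$ with initial value $a$ and for $\sigma\ge0$, define the delay $v^\sigma$ by $v^\sigma(t)=a$ for $t\le\sigma$ and $v^\sigma(t)=v(t-\sigma)$ for $t>\sigma$. The operator $J_{-\gamma}$ commutes with translations. So delays of subsolutions are subsolutions if $f(a)\ge0$. If $f(a)=0$, then $v^\sigma$ is a solution exactly when $v$ is.

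PROPOSITION 4.1. *(i). If $f(a)\ne0$, then $a$ is not exceptional. The solution with initial value $a$ is strictly increasing if $f(a)>0$ and strictly decreasing if $f(a)<0$.*

*(ii). Let $f(a)=0$. Every nonconstant solution with initial value $a$ is a delay of a strictly monotone solution. If two solutions with initial value $a$ satisfy $u(t_1)=v(t_2)$ with $0<t_1\le t_2$, then $v=u^{t_2-t_1}$ on $[0,t_2]$.*

*Proof.* (i). Assume $f(a)>0$, and let $v_1,v_2$ be an admissible pair on $(0,S)$ with initial value $a$. The constant $a-\epsilon$ is a subsolution for small $\epsilon>0$, so $v_2\ge a$ by Theorem 3.1(i). Moreover, $v_2$ cannot equal $a$ a.e. on an interval $(0,t_0)$, since that would give $0\ge f(a)$.

Hence, for $0<\sigma<S$, we have $v_1^\sigma\le v_2$ on $(0,\sigma)$ and $\int_0^\sigma(v_2-v_1^\sigma)\,dt>0$. By Theorem 3.1(ii), $v_2-v_1^\sigma$ has a positive lower bound on $(\sigma,S)$. Letting $\sigma\to0$ gives $v_1\le v_2$. If $v_1=v_2=u$ is a solution, the same bound gives $u(t)>u(t-\sigma)$ for $\sigma\le t\le S$.

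(ii). The last assertion is Corollary 3.2 applied to $v$ and $u^{t_2-t_1}$. Now take $v=u$ and $t_1<t_2$. Then $u=u^{t_2-t_1}$ on $[0,t_2]$, which forces $u=a$ there. So $u$ is injective after the largest initial interval on which it equals $a$, and hence strictly monotone after that interval. □

Let $\tau(a,b)$ be the infimum of the times at which a solution with initial value $a$ takes the value $b\ne a$, with $\tau(a,b)=\infty$ if none does. By Proposition 4.1, a finite $\tau(a,b)$ is attained by a unique strictly monotone solution.

For $\gamma=1$, separation of variables gives the travel time $\int_a^bdv/f(v)$. Its counterpart for $\gamma<1$ is

$$\mathcal T(a,b)=\int_0^{b-a}\Big(\frac{s}{\min_{[a+s,\,b]}f_+}\Big)^{1/\gamma}\frac{ds}{s}\in(0,\infty],\qquad a<b,\tag{13}$$

where $1/0=\infty$. For $b<a$, define $\mathcal T(a,b)$ through the reflection above. Note that $\mathcal T(a',b')\le\mathcal T(a,b)$ if $a\le a'<b'\le b$.

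THEOREM 4.2. *There are constants $c_\gamma,C_\gamma>0$, depending only on $\gamma$, such that for every continuous $f$ and all $a\ne b$,*

$$c_\gamma\mathcal T(a,b)\le\tau(a,b)\le C_\gamma\mathcal T(a,b).\tag{14}$$

*In particular, some solution travels from $a$ to $b$ if and only if $\mathcal T(a,b)<\infty$.*

The splitting into geometric levels below follows [1, 6]. Inequality (15) allows us to use it without monotonicity of $f$.

*Proof.* We may assume $a=0<b$. Put $q=1/\gamma$.

Suppose first that $\tau=\tau(0,b)<\infty$. Let $u:[0,\tau]\to[0,b]$ be the strictly increasing solution, and let $t(r)$ be its inverse. We have $k*u=\int_0^tf(u)\,ds$. Since $u$ is nondecreasing and $k$ is decreasing, for $0<\sigma<t$ and $\ell>0$,

$$\int_{t-\sigma}^tf(u)\,ds=\int_0^\infty k(s)\big(u(t-s)-u(t-\sigma-s)\big)ds
\ge k(\ell)\Big(\int_{t-\sigma}^tu\,ds-\int_{t-\ell-\sigma}^{t-\ell}u\,ds\Big).$$

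Dividing by $\sigma$ and letting $\sigma\to0$ gives $f(u(t))\ge k(\ell)(u(t)-u(t-\ell))$. Thus $f>0$ on $(0,b]$, and

$$t(r)-t(r')\ge\Big(\frac{r-r'}{\Gamma(1-\gamma)f(r)}\Big)^q,\qquad0\le r'<r\le b.\tag{15}$$

Define

$$r_j=2^{-j}b,\qquad \mu_j=\min_{[r_{j+1},r_j]}f,\qquad \Sigma=\sum_{j\ge0}(r_j/\mu_j)^q.$$

Apply (15) with $r'=r_{j+2}$ and with $r$ a point where $\mu_j$ is attained. Then

$$t(r_j)-t(r_{j+2})\ge\Big(\frac{r_j}{4\Gamma(1-\gamma)\mu_j}\Big)^q .$$

On the other hand, $u=J_\gamma f(u)$ and $f(u)\ge0$ give

$$r_j\ge\frac{\mu_j}{\Gamma(1+\gamma)}\big(t(r_j)-t(r_{j+1})\big)^\gamma .$$

Summing over $j$, we obtain

$$\tfrac12\big(4\Gamma(1-\gamma)\big)^{-q}\,\Sigma\le\tau\le\Gamma(1+\gamma)^q\,\Sigma.$$

We next compare $\Sigma$ with $\mathcal T(0,b)$. For $s\in[r_{j+2},r_{j+1}]$, we have $\min_{[s,b]}f\le\mu_j$. Hence $\mathcal T(0,b)\ge\gamma(2^{-q}-4^{-q})\Sigma$. For $s\in[r_{j+1},r_j]$, we have $(\min_{[s,b]}f)^{-q}\le\sum_{i\le j}\mu_i^{-q}$. Hence

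$$\mathcal T(0,b)\le\gamma\sum_{i\ge0}\mu_i^{-q}\sum_{j\ge i}r_j^q=\frac{\gamma}{1-2^{-q}}\,\Sigma.$$

This proves (14) whenever $\tau$ is finite.

It remains to show that $\mathcal T(0,b)<\infty$ implies $\tau<\infty$. In this case $f>0$ on $(0,b]$. Redefine $f$ outside $[0,b]$ by its values at the endpoints, and fix $S>C_\gamma\mathcal T(0,b)$. For $0<\epsilon<b$, let $u_\epsilon$ be the solution on $[0,S]$ with initial value $\epsilon$. It is strictly increasing by Proposition 4.1. If $u_\epsilon(S)\le b$, the case already proved would give

$$S\le C_\gamma\mathcal T(\epsilon,u_\epsilon(S))\le C_\gamma\mathcal T(0,b),$$

a contradiction. So $u_\epsilon(S)>b$. By (3), a subsequence converges as $\epsilon\to0$ to a nondecreasing solution $u$ with $u(0)=0$ and $u(S)\ge b$. Until it reaches $b$, it solves the original equation. □

COROLLARY 4.3. *Let $f$ be continuous.*

*(i). Comparison, or equivalently uniqueness, fails at the initial value $a$ if and only if $f(a)=0$ and $\mathcal T(a,b)<\infty$ for some $b\ne a$.*

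*(ii). Some solution with initial value $a$ tends to $+\infty$ in finite time if and only if*

$$\int_0^\infty\Big(\frac{s}{\inf_{[a+s,\,\infty)}f_+}\Big)^{1/\gamma}\frac{ds}{s}<\infty.\tag{16}$$

*The earliest blowup time lies between $c_\gamma$ and $C_\gamma$ times this integral.*

*Proof.* (i). By Theorem 3.4(ii) and Proposition 4.1, $a$ is exceptional exactly when $f(a)=0$ and a nonconstant solution starts from $a$. Now apply Theorem 4.2.

(ii). By monotone convergence, the integral in (16) equals $\sup_{b>a}\mathcal T(a,b)$. A solution that tends to $+\infty$ at time $T_*$ gives $\tau(a,b)\le T_*$ for all $b>a$. Conversely, suppose every $\tau(a,b)$, $b>a$, is finite. By Proposition 4.1, the strictly increasing solutions reaching the different levels extend one another. Together they form a solution that tends to $+\infty$ at time $\sup_{b>a}\tau(a,b)$. The claims follow from (14). □

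Returning to nonautonomous equations, we obtain a condition under which no initial value is exceptional and admissibility is not needed.

COROLLARY 4.4. *Let $f(t,v)$ be Borel, and suppose*

$$f(t,y)-f(t,x)\le\omega(y-x)\quad\text{whenever }0<y-x\le1,$$

*where $\omega\in C[0,1]$, $\omega\ge0$ and $\omega(0)=0$. Assume that*

$$\int_0^r\Big(\frac{s}{\min_{[s,r]}\omega}\Big)^{1/\gamma}\frac{ds}{s}=\infty\quad\text{for every }r\in(0,1].\tag{17}$$

*Then $v_1\le v_2$ a.e. for every subsolution $v_1$ and supersolution $v_2$ with initial values $a_1\le a_2$.*

*Proof.* Extend $\omega$ by $\omega(r)=0$ for $r<0$ and $\omega(r)=\omega(r-1)+\omega(1)$ for $r>1$. The extension is continuous and grows at most linearly. The assumed inequality now holds for all $x<y$.

By Lemma 2.2, $z=(v_1-v_2)_+$ is a subsolution of $D_c^\gamma z=\omega(z)$ with initial value $0$. It is admissible by Theorem 3.5(i). By (17) and Corollary 4.3(i), the value $0$ is not exceptional for this equation. Comparison with the zero solution gives $z\le0$. □

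For nondecreasing concave $\omega$, condition (17) is the classical one of [9, 2, 12]. It is then also necessary, as $f(x)=\omega(\min\{x_+,1\})$ shows.

**Example**: Let $f(v)=1+e^v\sin^2v$. The integrals

$$\int_1^\infty\frac{dv}{f(v)},\qquad\int_1^\infty\Big(\frac v{f(v)}\Big)^{1/\gamma}\frac{dv}v$$

both converge, since the $n$th dip of $f$ has width of order $e^{-n\pi/2}$. So every solution of $v'=f(v)$ blows up, and the criterion for nondecreasing nonlinearities in [1, 6] would predict the same for $\gamma<1$. However, $\inf_{[x,\infty)}f=1$ for every $x$, so the integral in (16) diverges. Every solution of $D_c^\gamma v=f(v)$ is therefore global, for each $\gamma\in(0,1)$.

REMARK 3. *All results here concern scalar equations. Corollary 3.2 fails for general systems [3]. We do not claim that (6) is necessary for each individual discontinuous $f$, or that the constants in (14) are optimal.*
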